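# Quantum holonomy in the multicomponent contact gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cycle in which the coupling of $N$ contact-interacting particles on a ring is raised from zero to $+\infty$, flipped to $-\infty$, and returned to zero. We determine its holonomy for every eigenstate and every permutation symmetry, and hence for bosons and fermions with any number of components. The free states are labelled by their momenta and a standard Young tableau. The cycle shifts the momenta according to the descents of the tableau, and replaces the tableau by its Schützenberger evacuation. We prove that the quasimomenta stay real throughout the attractive stage. We also prove that slow Schrödinger evolution realizes this map, in spite of level crossings and the spin degeneracy at infinite coupling.

## I. Introduction

The one-dimensional gas with contact interaction is solvable by the Bethe ansatz, both for spinless bosons [1] and for particles with internal states [2]. In cold-atom experiments its coupling $g$ can be swept across a resonance, from strong repulsion to strong attraction [3].

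Yonezawa, Tanaka and Cheon [4] used this passage to form a closed cycle $\mathcal C:\ 0\to+\infty,\ -\infty\to0$. For spinless bosons they found an exotic quantum holonomy: the ordered free momenta return as $n_j+2j-N-1$. Their derivation assumes that the Bethe equations have a unique solution for $g<0$, and it follows eigenvalue branches rather than the time-dependent equation. The cycle has since been realized in the laboratory [5] and used to prepare fractional Fermi seas [6].

Less is known for particles with spin. Guan and Chen [7] described the attractive gas branch of spin-1/2 fermions. Recently Liu and Guan [8] and Yin *et al.* [9] obtained the momenta after repeated cycles in two-component gases. These two works follow the branch that starts from the ground state, on which all charge and spin rapidities are taken to be real. Reference [9] notes that the spin quantum numbers change sign between cycles, and lists gases with more components as an open direction.

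Here we solve the problem for all eigenstates and any number of components. In general the momenta do not determine the final state, because the cycle also permutes degenerate spin states. We identify this permutation with evacuation, a classical involution on Young tableaux. No assumption on the Bethe roots is made, and the result is proved for the time evolution itself.

Our main external tool is the work of Mukhin, Tarasov and Varchenko on Bethe subalgebras [10]. The role of evacuation in the Gaudin magnet is due to Speyer, White, and Halacheva *et al.* [11]. On the repulsive side we adapt the convexity method of Yang and Yang, used also by Dorlas [12].

Section II derives the holonomy. Section III treats the inverse cycle, and Sec. IV sorts the spectrum into families and gives examples. Section V is devoted to the time evolution, and Sec. VI concludes. Three appendices contain the longer proofs.

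## II. Adiabatic cycle $\mathcal C$ for arbitrary symmetry

We take $N\ge2$ particles on a ring of length $2\pi$, with

$$H_g=-\frac12\sum_j\partial_j^2+g\sum_{j<l}\delta(x_j-x_l),\tag{1}$$

defined through its quadratic form on the Sobolev space $H^1$. Fix a partition $\lambda$ of $N$. Let $V$ be the corresponding irreducible unitary representation of $S_N$, with transpositions $P_{jl}$. Write $P_j=P_{j,j+1}$ and $\Pi_j=(1+P_j)/2$.

Wave functions take values in $V$ and are multiplied by $P_{jl}$ when $x_j$ and $x_l$ are exchanged. By Schur–Weyl duality, $\nu$-component bosons decompose into the sectors with at most $\nu$ rows, and $\nu$-component fermions into those with at most $\nu$ columns. Spinless bosons have $\lambda=(N)$.

The cycle has three stages. The coupling rises from $0+$ to $+\infty$ in $\mathcal C^{(1)}$, flips to $-\infty$ in $\mathcal C^{(2)}$, and rises to $0-$ in $\mathcal C^{(3)}$.

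**Labels.** Let $T$ be a standard tableau of shape $\lambda$. Put $\alpha_j(T)=0$ if $j$ is a *descent*, meaning that $j+1$ lies in a lower row than $j$. Otherwise $j$ is an *ascent* and $\alpha_j(T)=1$. We call $(n,T)$, with $n\in\mathbb Z^N$, *admissible* if

$$n_{j+1}-n_j\ge1-\alpha_j(T)\qquad(1\le j<N).\tag{2}$$

Replacing each entry $j$ by $n_j$ identifies admissible pairs with semistandard tableaux. By Young's rule, the number of admissible pairs with given $n$ therefore equals the number of independent free states with momenta $n$.

The evacuation $T\mapsto T^*$ is an involution with $\alpha_j(T^*)=\alpha_{N-j}(T)$ [13]. Its definition is recalled in Appendix A. We also write $\bar j=N+1-j$ and $c_j(T)=\sum_{i<j}\alpha_i(T)$.

**Bethe ansatz.** A wave function is determined by its restriction $f$ to $x_1<\dots<x_N$. The contact and periodicity conditions are

$$f=P_jf,\qquad \Pi_j(\partial_{j+1}-\partial_j)f=gf\qquad\text{at }x_j=x_{j+1},\tag{3}$$

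$$f(x)=(\mathcal Rf)(x)\equiv P_1\cdots P_{N-1}\,f(x_2,\dots,x_N,x_1+2\pi).\tag{4}$$

An entire function obeying both defines a vector in the domain of $H_g$, on which $H_g$ acts as $-\nabla^2/2$.

For $z\in\mathbb R^N$ write $z_{jl}=z_j-z_l$, and define Yang's unitary operators

$$X_{jl}(z)=\frac{z_{jl}-iP_{jl}}{z_{jl}+i},\qquad Y_j=P_jX_{j,j+1},\qquad Z_j=X_{j,j-1}\cdots X_{j1}\,X_{jN}\cdots X_{j,j+1}.$$

Let $\sigma_j$ exchange the entries $j$ and $j+1$. The $Z_j$ commute, and the Yang–Baxter equation gives

$$Y_j(z)Z_m(z)=Z_{\sigma_j(m)}(\sigma_jz)\,Y_j(z).\tag{5}$$

For $k$ in $\mathcal K=\{k_1<\dots<k_N\}$ and $v\in V$, put

$$f(k,v)=\sum_{\sigma\in S_N}A(\sigma k)\,e^{i(\sigma k)\cdot x},\qquad A(k)=v,\quad A(\sigma_jq)=Y_j(q/g)A(q).\tag{6}$$

This function obeys Eq. (3). Let $f_j$ collect the terms in which $x_1$ carries $k_j$. Moving the first momentum past all the others, and using Eq. (5), gives

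$$\mathcal Rf(k,v)=\sum_jf_j(k,M_jv),\qquad M_j=e^{2\pi ik_j}Z_j(k/g).\tag{7}$$

Thus $f(k,v)$ is an eigenfunction, with energy $E=|k|^2/2$, whenever $v\ne0$ and $M_jv=v$ for all $j$.

**Spin eigenlines.** We quote three results from Ref. [10], taking its parameter $\hbar$ equal to $-i$.

1. There is a commutative subalgebra $\mathcal B(z)$ of $\mathbb C[S_N]$, with generators polynomial in $z$, which is maximal commutative for every real $z$.
2. When the real $z_j$ are distinct, $\mathcal B(z)$ is generated by $Z_1(z),\dots,Z_N(z)$.
3. For $k\in\mathcal K$, the Gaudin operators $h_j(k)=\sum_{l\ne j}P_{jl}/k_{jl}$ commute and have simple joint spectrum on $V$.

By the second result, the generators of $\mathcal B(z)$ are normal for distinct $z_j$, and by continuity for all real $z$. By the first, they then have simple joint spectrum on $V$. Since $\mathbb R^N$ is simply connected, $V$ splits into orthogonal eigenlines $\ell(z)$ that are analytic on all of $\mathbb R^N$.

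Fix one such family. Because $Y_j(0)=-1$, Eq. (5) shows that all $Z_j(0)$ coincide. We may therefore write

$$Z_j(z)=\zeta\,e^{2\pi i\theta_j(z)}\quad\text{on }\ell(z),$$

with a constant $\zeta$ and real analytic phases satisfying $\theta_j(0)=0$. By Eq. (5) and continuity, $Y_j(z)\ell(z)$ is one of the eigenlines at $\sigma_jz$. Setting $z=0$ tells us which one, and so

$$Y_j(z)\ell(z)=\ell(\sigma_jz),\qquad \theta_{\sigma_j(m)}(\sigma_jz)=\theta_m(z).\tag{8}$$

In particular, $\theta_j=\theta_l$ wherever $z_j=z_l$.

The phases obey the key relation

$$d\theta_j=\sum_{l\ne j}w_{jl}\,(dz_j-dz_l),\qquad 0\le w_{jl}=w_{lj}\le\frac1{\pi(1+z_{jl}^2)}.\tag{9}$$

To see this, note that $z_{j+1}$ enters $Z_j$ only through its last factor, and $z_j$ enters $Z_{j+1}$ only through its first. The logarithmic derivative of this factor with respect to its argument is $2i\Pi_j/(1+z_{j,j+1}^2)$. For a unit vector $v\in\ell(z)$, first-order perturbation theory gives

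$$-\frac{\partial\theta_j}{\partial z_{j+1}}=-\frac{\partial\theta_{j+1}}{\partial z_j}=w_{j,j+1}=\frac{\langle v,\Pi_jv\rangle}{\pi(1+z_{j,j+1}^2)}.\tag{10}$$

Equation (8) reduces any pair to an adjacent one, and translation invariance fixes the diagonal derivatives. This proves Eq. (9).

It follows that $\sum_j\theta_j=0$. Also, if we open the gap $u=z_{j+1}-z_j$ by translating $z_{j+1},\dots,z_N$ together, then

$$\frac{d}{du}(\theta_{j+1}-\theta_j)=\sum_{l\le j}w_{j+1,l}+\sum_{l>j}w_{jl}\ \ge0.\tag{11}$$

Since $\theta_{j+1}=\theta_j$ at $u=0$, the difference $\theta_{j+1}-\theta_j$ has the sign of $u$ or vanishes.

**Weak-coupling limits of the eigenlines.** For $k\in\mathcal K$,

$$Z_j(k/g)=1-ig\Big(h_j(k)+\sum_{l\ne j}k_{jl}^{-1}\Big)+O(g^2).$$

By the third quoted result, the eigenlines and phases extend analytically in $(k,g)$ to $g=0$ from either side. The limiting lines are Gaudin eigenlines.

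Let $\sigma_0$ be the permutation that reverses the order, and put $k^\vee=-\sigma_0k\in\mathcal K$. Appendix A labels the Gaudin eigenlines as $L_T(k)$ and proves two properties:

- **(G1)** $\sigma_0L_T(k^\vee)=L_{T^*}(k)$.
- **(G2)** On $L_T(k)$, the expectation of $\Pi_j$ tends to $\alpha_j(T)$ as the ratio of $k_{j+1}-k_j$ to the neighbouring gaps tends to zero.

Denote by $\ell_T$ the family for which $\ell_T(k/g)\to L_T(k)$ as $g\to0+$. From now on $\theta$ refers to this family.

On the convex set where all gaps $z_{j+1}-z_j$ are at least a large number $R$, we have $Z_j=1+O(1/R)$. Hence

$$\theta_j(z)=\Delta_j+O(1/R),\qquad \zeta e^{2\pi i\Delta_j}=1,\tag{12}$$

with constants $\Delta_j$ whose sum is zero. We claim that

$$\Delta_{j+1}-\Delta_j=\alpha_j(T).\tag{13}$$

Fix a small $\epsilon>0$. Let the $j$th gap be $u\in[0,\epsilon R]$, and let all other gaps equal $R\ge1/\epsilon$. Then $Z_j=[1+O(1/R)]X_{j,j+1}$. The eigenvalues of $X_{j,j+1}$ on the two eigenspaces of $\Pi_j$ are a distance $2/\sqrt{1+u^2}$ apart. So $\langle v,\Pi_jv\rangle$ lies within $O(\epsilon)$ of $0$ or of $1$.

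The set of allowed $(u,R)$ is connected, so the same alternative holds throughout. Letting $R\to\infty$ along $u=\epsilon R$ and using (G2) shows that the value is $\alpha_j(T)$. Integrating Eq. (11) up to $u=\epsilon R$ now gives

$$\theta_{j+1}-\theta_j=\frac2\pi\,[\alpha_j(T)+O(\epsilon)]\arctan(\epsilon R)+O(1/R).$$

We obtain Eq. (13) by taking $R\to\infty$ and then $\epsilon\to0$.

**The three stages.** Given an admissible pair $(n,T)$, we choose $v\in\ell_T(k/g)$. By Eq. (12), the conditions $M_jv=v$ hold if

$$k_j+\theta_j(k/g)=J_j,\qquad J_j\equiv n_j+\Delta_j.\tag{14}$$

Admissibility is equivalent to $J_{j+1}-J_j\ge1$. The numbers $J_j$ are the invariants of the whole cycle. For spinless bosons $\theta_j=\pi^{-1}\sum_l\arctan z_{jl}$, and they reduce to the invariants $J_j$ of Ref. [4].

In stage $\mathcal C^{(1)}$ we have $1/g\ge0$. By Eq. (9), the Jacobian of the left side of Eq. (14) is symmetric and at least the identity. Hence there is a unique real solution $k(g)$, analytic in $1/g$ and equal to $J$ at $1/g=0$. It stays in $\mathcal K$, since $k_j=k_{j+1}$ would force $J_j=J_{j+1}$. Appendix B shows that $k(g)\to n$ as $g\to0+$, and that the normalized eigenfunction tends to a free state with momenta $n$.

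In stage $\mathcal C^{(2)}$ nothing is singular. At $1/g=0$ the Jacobian is the identity, so $k$ and $\ell_T(k/g)$ continue analytically through this point. The wave function there is $\det(e^{iJ_lx_j})\,v$ with $v\in\ell_T(0)$.

In stage $\mathcal C^{(3)}$ convexity is no longer automatic. Put $b=-g>0$ and consider the map $\Phi(k)=J-\theta(k/g)$. If $k$ is weakly increasing, then $k/g$ is weakly decreasing. By Eq. (11), $\Phi(k)$ then belongs to the closed convex set

$$\mathcal K_1=\{k:\ k_{j+1}-k_j\ge1\ \text{for all }j\}.$$

On $\mathcal K_1$, Eq. (9) shows that the Jacobian $D\Phi$ is symmetric and

$$0\le\langle\xi,D\Phi\,\xi\rangle\le\sum_{j<l}\frac{b\,|\xi_j-\xi_l|^2}{\pi[b^2+(j-l)^2]}.$$

Extend $\xi$ by zero to $\mathbb Z$ and sum over all pairs of integers, which only increases the right side. The resulting translation-invariant form has the Fourier symbol

$$\sum_{m\in\mathbb Z}\frac{b\,(1-\cos m\varphi)}{\pi(b^2+m^2)}=\frac{\cosh\pi b-\cosh b(\pi-\varphi)}{\sinh\pi b}\le\tanh\frac{\pi b}2<1\qquad(0\le\varphi\le2\pi).\tag{15}$$

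Thus $\Phi$ is a contraction of $\mathcal K_1$. *For every $g<0$, Eq. (14) has exactly one real ordered solution, and its Jacobian is invertible there.* This solution is analytic and joins the one found in stage $\mathcal C^{(2)}$. The statement replaces the assumption made in Ref. [4].

As $g\to0-$, the vector $\sigma_0k/g=k^\vee/b$ is increasing, with gaps at least $1/b$. Equations (8) and (12) give $\theta_j(k/g)\to\Delta_{\bar j}$, and hence

$$k_j\to n_j'=n_j+\Delta_j-\Delta_{\bar j}=n_j+c_j(T)-c_{\bar j}(T).$$

Every $Y_j$ tends to $P_j$ in this limit. So Eq. (8) and (G1) give

$$\ell_T(k/g)\to\sigma_0L_T(n'^{\,\vee})=L_{T^*}(n').$$

Since $n'\in\mathcal K_1$, the implicit function theorem shows that the branch is analytic in $g$ up to $0-$.

For strictly increasing $n$, the limit of Eq. (6) at $g=0+$ is likewise explicit. It is proportional to

$$\sum_{\sigma\in S_N}e^{i(\sigma n)\cdot x}\,\sigma v,\qquad v\in L_T(n).\tag{16}$$

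The state that we reached at $g=0-$ is exactly of this form, with labels $(n',T^*)$.

We normalize the eigenfunction, call it $\psi_{n,T}(g)$, and fix its phase by parallel transport, $\langle\psi,d\psi\rangle=0$. Appendix C shows that different branches are orthogonal. Together with the count below Eq. (2), this completes the proof of the main result.

**Theorem 1.** *Each admissible pair $(n,T)$ defines a branch of eigenfunctions $\psi_{n,T}(g)$, analytic in $1/g$ on the whole real line, with real and distinct quasimomenta. The limits $|n,T\rangle$ of these branches at $g=0+$ form an orthonormal basis of free eigenstates, and $|n,T\rangle$ has momenta $n$. Up to a phase, the limit of $\psi_{n,T}$ at $g=0-$ is the basis vector labelled by*

$$\boxed{\,F(n,T)=\big(n+d(T),\ T^*\big),\qquad d_j(T)=c_j(T)-c_{N+1-j}(T).\,}\tag{17}$$

For a single row, $c_j=j-1$ and $d_j=2j-N-1$, which is the result of Ref. [4]. For a single column, $d=0$, as expected for spinless fermions.

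## III. Inverse cycle

The shift satisfies

$$d_{j+1}-d_j=\alpha_j(T)+\alpha_j(T^*),\qquad\sum_jd_j=0.\tag{18}$$

In particular $d(T^*)=d(T)$. The formal inverse of $F$ is therefore $(n,T)\mapsto(n-d(T),T^*)$. By Eqs. (2) and (18), this pair is admissible exactly when

$$n_{j+1}-n_j\ge1+\alpha_j(T)\qquad\text{for all }j.\tag{19}$$

A state obeying Eq. (19) can be carried backward around the whole cycle along one of our branches. Following Ref. [4], we call the remaining states *minimal*. They are orthogonal to every state that the forward cycle produces.

A state is thus minimal if it has two equal momenta, or two momenta differing by one at an ascent. Momenta differing by one at a descent are no obstruction. This last possibility has no counterpart for spinless bosons.

## IV. Classification of spectra

Suppose that $\lambda$ is not a single column, so that every tableau has an ascent. Then $d$ is nonzero and nondecreasing, with sum zero. The cycle conserves the total momentum. It strictly raises the energy, because $n\cdot d\ge0$ by Chebyshev's sum inequality.

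Each inverse step reduces $n_N-n_1$. Hence every basis state belongs to exactly one family

$$(n,T)\mapsto(n+d,T^*)\mapsto(n+2d,T)\mapsto\cdots\tag{20}$$

that starts at a minimal state.

The smallest case with a nontrivial spin holonomy consists of three spin-1/2 fermions of total spin 1/2. Here $\lambda=(2,1)$, and evacuation exchanges the tableaux $12/3$ and $13/2$, written row by row. One family is

$$\big((0,0,1),12/3\big)\mapsto\big((-1,0,2),13/2\big)\mapsto\big((-2,0,3),12/3\big)\mapsto\cdots.$$

For strictly increasing $n$, the lines $L_{12/3}(n)$ and $L_{13/2}(n)$ are the upper and lower eigenlines of

$$\frac{P_{12}}{n_2-n_1}+\frac{P_{13}}{n_3-n_1}.$$

The two states share their momenta, energy and total spin. Successive cycles alternate between the upper and the lower line.

For one impurity in a polarized Fermi gas, $\lambda=(2,1^{N-2})$. A tableau is fixed by the position $r$ of its only ascent, and the cycle sends $r$ to $N-r$. With $r_0=\min(r,N-r)$, the lowest $r_0$ momenta decrease by one, the highest $r_0$ increase by one, and the others do not move.

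Finally, take $\nu$-component fermions filling $r$ consecutive momenta, so that $\lambda=(\nu^r)$. The tableau is filled row by row and equals its evacuation. Its descents are the multiples of $\nu$. After $m$ cycles the momenta form groups of $\nu$, with spacing $2m$ inside a group and spacing one between groups. The mean number of particles per momentum mode is

$$\frac{\nu}{2m(\nu-1)+1}.\tag{21}$$

For $\nu=2$ this is the inner plateau $2/(2m+1)$ of Refs. [8,9]. For general $\nu$ it gives the fractional Fermi sea of the balanced $SU(\nu)$ gas.

## V. Time evolution

Theorem 1 alone does not show that a slowly driven gas follows these branches. Levels can cross, and spin multiplets become degenerate at $g=\infty$. Two branches can even be degenerate for all $g$, which would ordinarily allow Wilczek–Zee mixing. Moreover, $H_g$ has no uniform lower bound as $g\to-\infty$.

We overcome these difficulties with the following fact, proved in Appendix C. On each branch and for $0<|g|<\infty$, there is a vector $\xi(g)$ in the domain of $H_g$, smooth in $g$ as an element of $H^1$, such that

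$$\frac{d\psi}{dg}=(H_g-E)\,\xi.\tag{22}$$

This holds at level crossings too. It says that the nonadiabatic coupling to every state of the same energy vanishes. For spinless bosons this is suggested by the known form factors of the contact operator [14].

Let $g(s)=\tan\vartheta(s)$, where $\vartheta$ is an increasing $C^2$ bijection from $[0,1]$ to $[0,\pi]$, and let $\vartheta(s_*)=\pi/2$. We solve

$$i\,\partial_s\Psi=\tau H_{g(s)}\Psi$$

on $[0,s_*-\eta]$, flip the coupling suddenly, and continue on $[s_*+\eta,1]$. On each interval the forms have a common domain and are $C^2$ in $s$, so a unitary propagator exists [15]. Call the total propagator $U_{\tau,\eta}$.

**Theorem 2.** *For every admissible $(n,T)$,*

$$\min_{\chi\in\mathbb R}\big\|\,U_{\tau,\eta}|n,T\rangle-e^{i\chi}|F(n,T)\rangle\big\|\to0\qquad(\tau\to\infty,\ \eta\to0).\tag{23}$$

*No relation between the duration $\tau$ and the cutoff $\eta$ is required.*

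*Proof.* We use the first-order correction familiar from Kato's adiabatic theorem [16], with Eq. (22) in place of a spectral gap. Put

$$\Psi_1=e^{-i\tau\int E\,ds}\big(\psi+i\tau^{-1}\dot g\,\xi\big).$$

By Eq. (22),

$$(i\partial_s-\tau H_g)\Psi_1=-\tau^{-1}e^{-i\tau\int E\,ds}\,\partial_s(\dot g\,\xi).$$

Fix a small $\epsilon>\eta$. By Duhamel's formula, the evolution follows the branch on $[\epsilon,s_*-\epsilon]$ and on $[s_*+\epsilon,1-\epsilon]$ with a total error at most $C_\epsilon/\tau$.

On the remaining intervals we omit the correction. Duhamel's formula then bounds the error by the length $\int\|\partial_s\psi\|\,ds$, whatever the value of $\tau$. The mismatch at the flip is also bounded by the length of the skipped piece of the branch.

The branch has finite total length. Indeed, it is analytic in $1/g$ at the flip, in $g$ at $0-$, and in a fractional power of $g$ at $0+$ (Appendix B). So the length $\Lambda(\epsilon)$ of the pieces within $\epsilon$ of $s=0,s_*,1$ tends to zero with $\epsilon$. The total error is at most $C_\epsilon/\tau+\Lambda(\epsilon)$, uniformly in $\eta<\epsilon$. This proves Eq. (23). ∎

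## VI. Conclusion

We have determined the holonomy of the interaction cycle on a complete basis of the contact gas, in every symmetry sector. It combines a momentum shift, read from the ascents of a tableau, with the evacuation of that tableau. Slow Schrödinger evolution realizes this map.

Both parts have a simple geometric origin. The ratios $k_j/g$ enter from infinity in increasing order, pass through the origin, and leave in decreasing order. Reversing the order turns $\Delta_j$ into $\Delta_{N+1-j}$ and $T$ into $T^*$.

Our estimates are for a fixed state at fixed $N$, and we claim no uniformity in the thermodynamic limit. We have not treated perturbations that break integrability, nor the bound clusters expected when a minimal state is driven backward.

## Appendix A: Tableaux and Gaudin eigenlines

Properties (G1) and (G2) are forms of the results in Ref. [11]. We prove them here to fix the conventions.

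Let $L(k)$ be a continuous family of Gaudin eigenlines on $\mathcal K$. For an interval of indices $I=[p,q]$, define

$$\Omega_I=\sum_{i<l\ \text{in}\ I}P_{il},\qquad \rho_I=\frac{k_q-k_p}{\min(k_p-k_{p-1},\,k_{q+1}-k_q)},$$

where missing gaps count as infinite. Then

$$\sum_{i\in I}(k_i-k_p)\,h_i=\Omega_I+O(\rho_I).$$

The operator $\Omega_I$ has integer spectrum, and the set $\{\rho_I<\epsilon\}$ is convex. So for small $\rho_I$, the line $L(k)$ lies within $O(\rho_I)$ of one fixed eigenspace of $\Omega_I$. Call the eigenvalue $\omega(I)$.

Take a chain of intervals $I_1\subset\dots\subset I_N$ with $|I_m|=m$, and let all $\rho_{I_m}$ tend to zero. The differences $\Omega_{I_m}-\Omega_{I_{m-1}}$ are the Jucys–Murphy elements of this chain. Hence $L(k)$ tends to a vector of Young's orthogonal basis, whose tableau has the contents $\omega(I_m)-\omega(I_{m-1})$.

For the chain $I_m=[1,m]$ we call this tableau $T$ and write $L=L_T$. Orthogonal lines have orthogonal limits, so the labelling is a bijection.

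The shape of the first $m$ boxes is determined by the contents up to step $m$. It is also determined by $\lambda$ and the later contents. By splicing two chains, we see that it depends only on the interval $I_m$. Denote it by $\gamma(I_m)$.

We now check Fomin's local rule. Let $I=[p+1,q-1]$ be nonempty, and suppose that the two boxes of $\gamma[p,q]/\gamma(I)$ are not adjacent. The rule requires

$$\gamma[p,q-1]\ne\gamma[p+1,q].\tag{A1}$$

Set $k_p=-t$ and $k_q=1$. Collapse the points of $I$ to zero along a chain, and send the points outside $[p,q]$ to infinity along a chain. Then $L(k)$ approaches the plane spanned by the two Young vectors that correspond to the two orders of adding the boxes. Also,

$$h_q\to K+\frac{P_{pq}}{1+t},\qquad K=\sum_{i\in I}P_{iq}.$$

Both limits are uniform for $t$ in compact subsets of $(0,\infty)$.

On this plane $K$ is diagonal, with the two distinct contents as eigenvalues. By Young's orthogonal form, $P_{pq}$ has nonzero off-diagonal entries. So the two eigenvalues of $K+P_{pq}/(1+t)$ never meet for $0\le t\le\infty$, and $L$ follows the same one throughout.

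At $t=\infty$ this eigenvalue is the content of the box $\gamma[p+1,q]/\gamma(I)$. At $t=0$ it is the content of the box $\gamma[p,q]/\gamma[p,q-1]$. These boxes therefore coincide, which proves Eq. (A1).

Thus $\gamma$ is the growth diagram of $T$: the shape $\gamma[p,q]$ is that of the jeu de taquin rectification of the entries $p,\dots,q$ of $T$ [13, Appendix A1.2]. The evacuation $T^*$ is the tableau given by the chain of shapes

$$\gamma[N,N]\subset\gamma[N-1,N]\subset\dots\subset\gamma[1,N].$$

The family $\sigma_0L(k^\vee)$ has the reflected diagram, which proves (G1). The shape $\gamma[j,j+1]$ is a row exactly when $j$ is an ascent. Since $\Omega_{[j,j+1]}=P_j$, this proves (G2).

## Appendix B: The limit $g\to0+$

We first show that all gaps of $z=k(g)/g$ diverge. Otherwise there is a sequence $g\to0+$ and an interval $[p,q]$, with $p<q$, such that $z_q-z_p\le D$ while the gaps bordering the interval diverge.

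Collapse $z_p,\dots,z_q$ onto $z_p$, where $\theta_q=\theta_p$, and expand them back linearly. In Eq. (9), the indices outside the interval contribute $o(1)$. Integrating the other terms gives

$$\theta_q-\theta_p\le\frac{2(q-p)}{\pi}\arctan D+o(1).$$

But $k_q-k_p\le gD\to0$, so Eq. (14) requires $\theta_q-\theta_p\to J_q-J_p\ge q-p$. This is a contradiction. Equations (12) and (14) now give $k(g)\to n$.

If some $n_j$ coincide, the sum in Eq. (6) needs more care. Consider the triples $(g,k,\ell)$ with $0<g<1$, $k\in\mathcal K$ and $|k-n|<1$, where $\ell$ is a line in $V$ on which all $M_j=1$. After denominators are cleared, these are analytic conditions even at $g=0$. The triples therefore form a relatively compact semianalytic set.

For each $g$ this set is finite. Indeed, each point solves Eq. (14) for one of finitely many choices of the tableau and of $J$, and each choice has one solution. So the set is one-dimensional, and near $g=0$ it consists of finitely many arcs with convergent Puiseux expansions [17].

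Along our arc, Eq. (6) takes the form $f=t^r(f_0+tf_1+\cdots)$, where $t$ is a fractional power of $g$ and $f_0\ne0$. The series converges with all $x$ derivatives on compact sets. Hence the normalized branch is analytic in $t$ up to $t=0$.

The function $f_0$ obeys Eq. (4), and Eq. (3) with $g=0$. It also obeys $Q(-i\nabla)f_0=Q(n)f_0$ for every symmetric polynomial $Q$. It thus defines a free eigenfunction, which is a trigonometric polynomial, and all its wave vectors are permutations of $n$.

## Appendix C: Proof of Eq. (22) and orthogonality

We construct $\xi$ from $|x|^2\psi$ and from derivatives of Eq. (6) with respect to $k$. The compatibility condition that arises is an infinitesimal form of the consistency of the quantum Knizhnik–Zamolodchikov equations. Pasnoori has used these equations for time-dependent couplings in other models [18].

Fix $0<|g|<\infty$. For a $V$-valued distribution $u$ supported at the point $k(g)$, put

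$$f[u]=\int f(k,u(k))\,dk,$$

and define $f_j[u]$ in the same way. Then $\psi=f[u_0]$ with $u_0=v\,\delta(k-k(g))$. Every $f[u]$ obeys Eq. (3), and Eq. (7) gives

$$(\mathcal R-1)f[u]=\sum_jf_j[(M_j-1)u].\tag{C1}$$

Distinct plane waves are independent over polynomials in $x$. So the right side vanishes only if $(M_j-1)u=0$ for every $j$.

**A linear system.** Let $b_1,\dots,b_N$ be distributions supported at $k(g)$ that satisfy

$$(M_l-1)b_j=(M_j-1)b_l\qquad\text{for all }j,l.\tag{C2}$$

We claim that the system $(M_j-1)u=b_j$ has a solution supported at $k(g)$, unique up to multiples of $u_0$.

Decompose it along the eigenlines. On a line other than $\ell_T$, some $M_j-1$ is invertible near $k(g)$, since the joint spectrum is simple. That equation determines $u$, and Eq. (C2) gives the others.

On $\ell_T$ we have $M_j=e^{2\pi iy_j}$, with $y_j=k_j+\theta_j(k/g)-J_j$. The $y_j$ are local coordinates, because the Jacobian of Eq. (14) is invertible. After division by nonvanishing factors, the system reads $y_ju=b_j'$, with $y_lb_j'=y_jb_l'$.

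A Fourier transform in $y$ turns this into the problem of finding a polynomial whose gradient is a given curl-free polynomial field. The solution exists and is unique up to a constant. Integrating from the origin makes it depend smoothly on $g$. This proves the claim.

**Restoring periodicity.** The function $|x|^2\psi$ obeys Eq. (3), because $(\partial_{j+1}-\partial_j)|x|^2$ vanishes at $x_j=x_{j+1}$. It violates Eq. (4) by

$$(\mathcal R-1)\,|x|^2\psi=(4\pi x_1+4\pi^2)\psi.$$

Let $U_j$ be the product of the operators $Y$ that moves $k_j$ to the first place. In $f_j$, the variable $k_j$ enters only through $e^{ik_jx_1}$ and $U_j$. Integration by parts therefore gives

$$x_1f_j[u]=f_j[\,iD_ju\,],\qquad D_ju\equiv U_j^{-1}\,\partial_{k_j}(U_ju).$$

To cancel the violation by means of Eq. (C1), we must solve our system with

$$b_j=-4\pi i\,D_ju_0-4\pi^2u_0.$$

Since $(M_l-1)u_0=0$, condition (C2) says that $[D_j,M_l]u_0$ is symmetric in $j$ and $l$.

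For $j\ne l$, let $W$ be the product of the operators $Y$ that takes $k$ to an ordering $q=(k_j,k_l,\dots)$. Then $WU_j^{-1}$ does not depend on $k_j$, and Eq. (5) gives

$$[D_j,M_l]=W^{-1}\,\frac{\partial M_2(q)}{\partial q_1}\,W.$$

Only the first factor $X_{21}$ of $M_2(q)$ depends on $q_1$. Hence

$$[D_j,M_l]\,u_0=-\frac{2ig}{g^2+k_{jl}^2}\,W^{-1}\Pi_1W\,u_0.$$

Exchanging $j$ and $l$ replaces $W$ by $Y_1W$, and $Y_1$ commutes with $\Pi_1$. So Eq. (C2) holds. With the resulting $u$, the function

$$\phi=|x|^2\psi+f[u]$$

obeys both Eqs. (3) and (4), and lies in the domain of $H_g$.

**Action of the Hamiltonian.** Direct differentiation gives

$$(H_g-E)\phi=-2x\cdot\nabla\psi-N\psi+f\big[(|k|^2/2-E)u\big].$$

The amplitudes in Eq. (6) depend only on $k/g$, so that

$$x\cdot\nabla f=(k\cdot\partial_k+g\,\partial_g)f.$$

Thus $x\cdot\nabla\psi$ differs from $g\,d\psi/dg$ by a function of the form $f[\,\cdot\,]$. It follows that

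$$(H_g-E)\phi+2g\,\frac{d\psi}{dg}=f[\tilde u]$$

for some $\tilde u$ supported at $k(g)$.

The left side is invariant under $\mathcal R$, which commutes with $\nabla^2$ and with $d/dg$. By Eq. (C1) and the uniqueness in our claim, $f[\tilde u]$ is a multiple of $\psi$. Taking the scalar product with $\psi$ and using $\langle\psi,d\psi/dg\rangle=0$ shows that the multiple is zero. This proves Eq. (22), with $\xi=-\phi/(2g)$.

**Orthogonality.** Let $\psi_1$ and $\psi_2$ be branches with different labels. If their energies are different analytic functions of $1/g$, they are orthogonal except possibly at isolated points, and hence everywhere.

If their energies agree identically, Eq. (22) shows that $\langle\psi_1,\psi_2\rangle$ has zero derivative. It is then constant along the whole cycle. At $g=0-$ the two branches are states of the form (16). Their labels differ because $F$ is injective, so they are orthogonal there. The constant is therefore zero.
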